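\documentclass{article}
\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\SSA}{\textsf{SSA}\xspace}
\newcommand{\SLCP}{\textsf{SLCP}\xspace}
\DeclareMathOperator{\lcp}{lcp}
\DeclareMathOperator{\first}{first}
\def\dd{\mathinner{.\,.}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Sparse Suffix and LCP Array: Insertion Sort without Searching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given $b$ suffixes of a read-only string of length $n$, we want their lexicographic order and the longest common prefix (LCP) lengths of neighbors in that order. Ayad, Loukides, Pissis, and Verbeek [LATIN 2024; Algorithmica 2026] gave two Monte Carlo algorithms for this task. One takes $\cO(n+(bn/s)\log s)$ time and $s+7b+o(b)$ machine words, for any $s\in[b,n]$. The other takes $\cO(n+(b'n/b)\log b)$ time and $8b+4b'+o(b)$ words, where $b'$ counts the suffixes that share a long prefix with another one. We give a short, self-contained proof of both results. For every suffix we compute, one bit at a time, the length of its longest match with an \emph{earlier} suffix of the input. This tells us how to run insertion sort so that every insertion point is known in advance. The proof needs only fingerprints and textbook radix sort; it uses no tree, hash table, in-place sorting, or merging. The space bounds drop to $s+4b+o(b)$ and $5b+o(b)$ words.
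\end{abstract}

\section{Introduction}

Let $T[1\dd n]$ be a string and let $A[1\dd b]$ hold $b\geq 2$ distinct positions of $T$, in any order. The \emph{sparse suffix array} $\SSA[1\dd b]$ lists these positions so that the suffixes starting at them increase lexicographically. The \emph{sparse LCP array} has $\SLCP[1]=0$, and for $t\geq 2$ the entry $\SLCP[t]$ is the number of leading letters on which the suffixes at $\SSA[t-1]$ and $\SSA[t]$ agree. Computing the two arrays is known as \emph{sparse suffix sorting}. The difficulty is to do so in working space proportional to $b$ rather than to $n$. For a read-only $T$, the main results are as follows:

\begin{itemize}
\item Bille et al.~\cite{Bille} reached $\cO(n\log^2 b)$ time in $\cO(b)$ space with a Monte Carlo algorithm.
\item I et al.~\cite{IKK} improved this to $\cO(n+(bn/s)\log s)$ time in $\cO(s)$ space, for any $s\in[b,n]$.
\item Gawrychowski and Kociumaka~\cite{GK} (Monte Carlo) and Birenzwige et al.~\cite{BGP} (Las Vegas) reached $\cO(n)$ time in $\cO(b)$ space.
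\item Kosolobov and Sivukhin~\cite{KS} reached $\cO(n\log_b n)$ time in $\cO(b)$ space deterministically, for $b=\Omega(\log^2 n)$.
\item Ayad et al.~\cite{ALPV} aimed at simplicity and at explicit space constants. They obtained the time bound of I et al.~in $s+7b+o(b)$ words, and $\cO(n+(b'n/b)\log b)$ time in $8b+4b'+o(b)$ words (Theorems~1 and~2 of their arXiv version). Here $b'$ is the number of $t\in[1,b]$ for which $\SLCP[t]$ or (if $t<b$) $\SLCP[t+1]$ is at least $\ell=2^{\lfloor\log(n/b)\rfloor+1}-1$.
\end{itemize}

\paragraph{Motivation.}
The algorithms of~\cite{ALPV} are the simplest we know with these guarantees, but a complete proof of the guarantees has many parts. The first algorithm refines a hierarchy of groups of suffixes, sorts every group, and traverses the hierarchy. Its correctness is inherited from the trie construction of~\cite{IKK}. Its time and space bounds rely on succinct hash tables with constant worst-case time per operation~\cite{ANS,Iceberg}, on in-place merge sort~\cite{KPT}, and on in-place radix sort~\cite{FMP}. The second algorithm runs the first one twice and merges the outputs, and four more lemmas justify the merge. We show that all of these parts can be avoided.

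\paragraph{Our Results.}
The model is that of~\cite{ALPV}. We work on a word RAM with $\Theta(\log n)$-bit words, and the letters of $T$ come from $\Sigma=\{1,\ldots,\sigma\}$ with $\sigma=n^{\cO(1)}$. The read-only inputs $T$ and $A$ and the write-only outputs are not charged as space. \emph{With high probability} means with probability at least $1-n^{-c}$, for a constant $c\geq1$ of our choice.
\begin{enumerate}
\item \textsc{Sparse-Sort} takes $\cO(n+(bn/s)\log s)$ time and $s+4b+\cO(\sqrt b)$ words (Theorem~\ref{thm:main}). It maintains two numbers per suffix, and each of its two phases is justified by one invariant.
\item \textsc{Filtered-Sort} takes $\cO(n+(b'n/s)\log s)$ time in the same space (Theorem~\ref{thm:param}). It is the same computation with some steps skipped because they have no effect. Taking $s=b$ gives the second result of~\cite{ALPV} in $5b+o(b)$ words.
\end{enumerate}
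The time and space bounds hold in every execution, and the output is correct with high probability. We do not revisit the experiments of~\cite{ALPV} or its separate result on random strings.

Several ingredients are borrowed. Simultaneous binary searches with fingerprints were used for this problem by Bille et al.~\cite{Bille}. Grouping by fingerprints of halving lengths, the fingerprint table of Lemma~\ref{lem:kr}, and the cost sum~\eqref{eq:sum} are due to I et al.~\cite{IKK}; our first phase can be read as their refinement carried out without a trie. The threshold $\ell$ and the parameter $b'$ are from~\cite{ALPV}, where a group is also given its smallest index as a witness. Our match lengths are a sparse form of the \emph{longest previous factor} array, which is known to be a permutation of the LCP array~\cite{CI}. Describing a suffix tree by one path per suffix goes back at least to the suffix cactus~\cite{Cactus}; see also~\cite{STPD}. What we add is that the longest previous matches can be computed on their own, and that one sort followed by $b-1$ list insertions turns them into both output arrays.

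Section~\ref{sec:prel} sets up notation and the two standard tools. Section~\ref{sec:main} treats \textsc{Sparse-Sort} and Section~\ref{sec:param} treats \textsc{Filtered-Sort}.

\section{Preliminaries}\label{sec:prel}

Put $T[x]=0$ for $x>n$. For an \emph{index} $i\in[1,b]$, let $S_i$ be the infinite string $T[A[i]]\,T[A[i]+1]\cdots$, and let $\lcp(i,j)$ be the length of the longest common prefix of $S_i$ and $S_j$. Thus $\lcp(i,i)=\infty$, and $\lcp(i,j)<n$ for $i\neq j$. The padding affects neither the order of distinct suffixes nor their LCP values. Define
\[
\first(i,k)=\min\{j:\lcp(i,j)\geq k\},\qquad
\lambda_i=\max_{j<i}\lcp(i,j),\qquad
\pi_i=\first(i,\lambda_i),
\]
with $\lambda_1=0$. For $i\geq2$, the \emph{parent} $\pi_i$ is the smallest index attaining the maximum $\lambda_i$; so $\pi_i<i$ and $\lcp(i,\pi_i)=\lambda_i$. The following facts are immediate from these definitions and from that of lexicographic order.
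\begin{enumerate}
\item[(F1)] For $k\geq1$, we have $\first(i,k)<i$ if and only if $\lambda_i\geq k$.
\item[(F2)] If $\lcp(i,j)\geq k$, then $\first(i,k)=\first(j,k)$.
\item[(F3)] If $S_j$ lies lexicographically between $S_i$ and $S_u$, then $\lcp(i,u)=\min\{\lcp(i,j),\lcp(j,u)\}$.
\end{enumerate}

\paragraph{Karp-Rabin Fingerprints.}
As in~\cite{ALPV}, we take a prime $Q>\max\{\sigma,n^{c+3}\}$ that fits in a word and draw $r$ uniformly from $[0,Q-1]$. The \emph{fingerprint}~\cite{KR} of $T[x\dd x+h-1]$ is
\[
\phi(x,h)=\sum_{t=0}^{h-1}T[x+t]\,r^t \bmod Q .
\]
Throughout, the length $h$ is a power of two with $h\leq n$. A \emph{collision} is a pair of different strings of the same such length, occurring in the padded $T$, whose fingerprints are equal.

\begin{lemma}[cf.~\cite{KR,IKK}]\label{lem:kr}
With high probability there is no collision. For any $s\in[1,n]$, we can build in $\cO(n)$ time a table of at most $s$ words from which, given $r^h\bmod Q$, any $\phi(x,h)$ is obtained in $\cO(\min\{h,n/s\})$ time.
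\end{lemma}
\begin{proof}
Two different strings of length $h$ collide only if $r$ is a root of a nonzero polynomial of degree at most $h-1$ over $\mathbb{Z}_Q$. It suffices to consider starting positions in $[1,n+1]$, and the values $h-1$ sum to at most $2n-2$. So at most $\binom{n+1}{2}(2n-2)<n^3<Qn^{-c}$ values of $r$ cause a collision.

Working modulo $Q$, let $G(x)=0$ for $x>n$ and $G(x)=T[x]+r\,G(x+1)$ otherwise. In one right-to-left scan, store $G(x)$ for the multiples $x\leq n$ of $\lceil n/s\rceil$. The recurrence then yields any $G(x)$ in $\cO(n/s)$ steps, and $\phi(x,h)=G(x)-r^hG(x+h)$. If $h<n/s$, we evaluate $\phi(x,h)$ by Horner's rule instead.
\end{proof}

\paragraph{Radix Sort.}
We will sort only $\cO(\log n)$ times, so we can afford a large additive cost per sort. Similar case distinctions at $b=\sqrt n$ are used in~\cite{GK}.

\begin{lemma}\label{lem:sort}
A linked list of $m$ indices, with $\cO(\log n)$-bit keys that can be evaluated in constant time, can be sorted in $\cO(m+\sqrt n\log n)$ time using $\cO(\sqrt b)$ additional words, for any $m\leq b$.
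\end{lemma}
\begin{proof}
Use least-significant-digit radix sort, taking as base the smallest power of two that is at least $\sqrt b$. A pass relinks the elements into one queue per digit value and concatenates the queues, in $\cO(m+\sqrt b)$ time. If $b\geq\sqrt n$, there are $\cO(1)$ passes. Otherwise there are $\cO(\log n)$ passes of $\cO(\sqrt n)$ time each.
\end{proof}

\section{Main Algorithm}\label{sec:main}

\paragraph{Overview.}
Algorithm~\ref{alg:main} has two phases. The first (Lines~\ref{ln:init}--\ref{ln:update}) computes $\lambda_i$ and $\pi_i$ in the array cells $D[i]$ and $P[i]$. The second (Lines~\ref{ln:order}--\ref{ln:out}) grows a sorted list by placing every index next to its parent.

\begin{algorithm}[H]\small
\caption{\textsc{Sparse-Sort}}\label{alg:main}
\textbf{Input:} string $T[1\dd n]$, positions $A[1\dd b]$, and $s\in[b,n]$\\
\textbf{Output:} \SSA and \SLCP
\begin{algorithmic}[1]
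\State build the table of Lemma~\ref{lem:kr}; $H\gets2^{\lceil\log n\rceil}$; $(P[i],D[i])\gets(1,0)$ for all $i$\label{ln:init}
\For{$h=H/2,H/4,\ldots,1$}\Comment{Round $h$}
  \State $I\gets(1,\ldots,b)$\label{ln:reset}\Comment{A singly linked list}
  \State $F[i]\gets\phi(A[i]+D[i],h)$ for all $i\in I$\Comment{The next $h$ letters of $S_i$}
  \State sort $I$ by $(P[i],D[i],F[i],i)$
  \For{each maximal run $R$ of $I$ on which $(P[i],D[i],F[i])$ has one value $(p,d,f)$}
    \State \textbf{if} $\phi(A[p]+d,h)=f$ \textbf{then} $q\gets p$ \textbf{else} $q\gets\min R$\label{ln:test}
    \State $(P[i],D[i])\gets(q,d+h)$ for all $i\in R$ with $q<i$\label{ln:update}
  \EndFor
\EndFor
\State $I\gets(2,\ldots,b)$, sorted by $(D[i],-|\delta_i|)$\label{ln:order}\Comment{$\delta_i=T[A[i]+D[i]]-T[A[P[i]]+D[i]]$}
\State $W\gets(1)$\Comment{A doubly linked list}
\For{$i\in I$ in order}\label{ln:loop}
  \State $p\gets P[i]$
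  \State \textbf{if} $\delta_i>0$ \textbf{then} insert $i$ into $W$ directly after $p$
  \State \textbf{else} insert $i$ into $W$ directly before $p$, and swap $D[i]$ with $D[p]$
\EndFor
\State traverse $W$, appending $A[i]$ to \SSA and $D[i]$ to \SLCP for each $i$\label{ln:out}
\end{algorithmic}
\end{algorithm}

\subsection{Computing the Longest Previous Matches}

The bits of all the $\lambda_i$ are found together, starting with the most significant. In round $h$, index $i$ asks whether some earlier suffix shares its first $D[i]+h$ letters. We will see that there are only two candidates for the earliest such suffix: the current $P[i]$, and the smallest index that is in the same state as $i$ and has the same next $h$ letters. One fingerprint tests the former, and sorting exposes the latter.

\subsection{Constructing the \SSA and \SLCP Array}

For $i\geq2$, the strings $S_i$ and $S_{\pi_i}$ first differ at letter $\lambda_i+1$. The difference
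\[
\delta_i=S_i[\lambda_i+1]-S_{\pi_i}[\lambda_i+1]\neq0
\]
tells us on which side of its parent $S_i$ lies. We insert the indices by increasing $\lambda_i$, and for equal $\lambda_i$ by decreasing $|\delta_i|$; remaining ties are broken arbitrarily. The children of an index then close in on it from both sides, so each newcomer belongs directly beside it. The values $\delta_i$ are not stored. They are read off $T$ when needed, as $P[i]$ and $D[i]$ stay unchanged until $i$ is inserted.

\subsection{A Full Working Example}

Let $T=\texttt{mississippi}$ and $A=(1,2,3,5,6,9)$. Table~\ref{tab:ex} shows both phases. In round $4$, indices $2$ and $4$ both read \texttt{issi} while $S_1$ reads \texttt{miss}, so $q=\min R=2$. Round $2$ pairs indices $3$ and $5$ in the same way. In round $1$, index $5$ reads \texttt{i}, and so does $S_3$ at the same offset, so $q=p=3$. The final list gives $\SSA=(5,2,1,9,6,3)$ and $\SLCP=(0,4,0,0,0,3)$.

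\begin{table}[ht]
\centering\small
\begin{tabular}{|c|l|cccc|r|}
\hline
$i$ & Suffix & $h=8$ & $h=4$ & $h=2$ & $h=1$ & $\delta_i$\\
\hline
1 & \texttt{mississippi} & $(1,0)$ & $(1,0)$ & $(1,0)$ & $(1,0)$ & \\
2 & \texttt{ississippi} & $(1,0)$ & $(1,0)$ & $(1,0)$ & $(1,0)$ & $-4$\\
3 & \texttt{ssissippi} & $(1,0)$ & $(1,0)$ & $(1,0)$ & $(1,0)$ & $6$\\
4 & \texttt{issippi} & $(1,0)$ & $\mathbf{(2,4)}$ & $(2,4)$ & $(2,4)$ & $-3$\\
5 & \texttt{ssippi} & $(1,0)$ & $(1,0)$ & $\mathbf{(3,2)}$ & $\mathbf{(3,3)}$ & $-3$\\
6 & \texttt{ppi} & $(1,0)$ & $(1,0)$ & $(1,0)$ & $(1,0)$ & $3$\\
\hline
\end{tabular}
\quad
\begin{tabular}{|l|l|}
\hline
Insertion & $W$\\
\hline
(start) & $1_0$\\
3 after 1 & $1_0\;3_0$\\
2 before 1 & $2_0\;1_0\;3_0$\\
6 after 1 & $2_0\;1_0\;6_0\;3_0$\\
5 before 3 & $2_0\;1_0\;6_0\;5_0\;3_3$\\
4 before 2 & $4_0\;2_4\;1_0\;6_0\;5_0\;3_3$\\
\hline
\end{tabular}
\caption{Left: $(P[i],D[i])$ after each round. Right: the list $W$, with $D[i]$ as the subscript of $i$.}\label{tab:ex}
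\end{table}

\subsection{Analysis}

\begin{theorem}\label{thm:main}
Let $T\in\Sigma^n$, let $A$ hold $b$ distinct positions of $T$, and let $s\in[b,n]$. \textsc{Sparse-Sort} runs in $\cO(n+(bn/s)\log s)$ time, uses $s+4b+\cO(\sqrt b)$ machine words, and with high probability outputs \SSA and \SLCP.
\end{theorem}

Lemmas~\ref{lem:rounds} and~\ref{lem:insert} show that the output is correct when there is no collision, which by Lemma~\ref{lem:kr} is the case with high probability. Lemma~\ref{lem:cost} gives the time and space bounds.

\begin{lemma}\label{lem:rounds}
If there is no collision, then after round $h$ every index $i$ satisfies
\begin{equation}\label{eq:inv}
D[i]=h\lfloor\lambda_i/h\rfloor\qquad\text{and}\qquad P[i]=\first(i,D[i]).
\end{equation}
In particular, the first phase ends with $D[i]=\lambda_i$ and $P[i]=\pi_i$.
\end{lemma}
\begin{proof}
Since $\lambda_i<H$, the initial values satisfy~\eqref{eq:inv} with $H$ in place of $h$. Assume that round $h$ starts with~\eqref{eq:inv} holding for $2h$; below, $P$ and $D$ refer to that moment. Take a run $R$ with value $(p,d,f)$ and any $i\in R$. We claim that Line~\ref{ln:test} sets
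\begin{equation}\label{eq:q}
q=\first(i,d+h).
\end{equation}
Write $u=\first(i,d+h)$. The suffixes in $R$ share their first $d$ letters with $S_p$ and their next $h$ letters with each other, so $u\leq\min R$. By (F2), $\first(u,d)=\first(i,d)=p$, so $p\leq u$.

If the test in Line~\ref{ln:test} succeeds, then $\lcp(i,p)\geq d+h$, and so $u=p$. If it fails, then $u\neq p$, so $p<u$ and $\lambda_u\geq\lcp(u,p)\geq d$. Moreover $\first(u,d+h)=u$ by (F2), so $\lambda_u<d+h$ by (F1). As $d$ is a multiple of $2h$, the invariant for $u$ gives $D[u]=d$ and $P[u]=\first(u,d)=p$. Then also $F[u]=f$, so $u\in R$ and $u=\min R$. This proves~\eqref{eq:q}.

We know that $d\leq\lambda_i<d+2h$. By~\eqref{eq:q} and (F1), Line~\ref{ln:update} changes the entries of $i$ exactly when $\lambda_i\geq d+h$, and it then sets them to $\first(i,d+h)$ and $d+h$. In either case~\eqref{eq:inv} holds for $h$.
\end{proof}

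\begin{lemma}\label{lem:insert}
Suppose that the second phase starts with $D[i]=\lambda_i$ and $P[i]=\pi_i$ for all $i$. After each iteration of Line~\ref{ln:loop}, the list $W$ is in lexicographic order, and for every $j\in W$ the cell $D[j]$ holds the LCP value of $j$ with its predecessor in $W$, or $0$ if it has none.
\end{lemma}
\begin{proof}
Both properties hold for $W=(1)$. Consider the turn of $i$, and let $k=\lambda_i$ and $p=\pi_i$. The parent $p$ is already in $W$: if $k=0$ then $p=1$, and otherwise $\first(p,k)=p$ gives $\lambda_p<k$ by (F1). Every $j$ already in $W$ has $\lambda_j\leq k$, and hence
\begin{equation}\label{eq:le}
\lcp(i,j)\leq\lambda_{\max\{i,j\}}\leq k .
\end{equation}

Suppose that some $j\in W$ has $S_j$ strictly between $S_p$ and $S_i$. By (F3), the three strings share their first $k$ letters, so $\first(j,k)=p<j$. Thus $\lambda_j\geq k$, which forces $\lambda_j=k$ and $\pi_j=p$. The letter $S_j[k+1]$ lies weakly between $S_p[k+1]$ and $S_i[k+1]$, and it differs from the latter by~\eqref{eq:le}. So $|\delta_j|<|\delta_i|$, which is impossible because $j$ was inserted before $i$. Therefore $i$ belongs next to $p$, on the side given by the sign of $\delta_i$.

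The new neighbors $i$ and $p$ have LCP value $k$. If $i$ has a second neighbor $j$, then $j$ was adjacent to $p$, and $\lcp(p,j)=\min\{k,\lcp(i,j)\}=\lcp(i,j)$ by (F3) and~\eqref{eq:le}. So if $i$ goes after $p$, all the cells are already correct. If $i$ goes before $p$, then $p$ needs the value $k=D[i]$, and $i$ needs the old $D[p]$ (also when $p$ had no predecessor). The swap does this.
\end{proof}

\begin{lemma}\label{lem:cost}
\textsc{Sparse-Sort} takes $\cO(n+(bn/s)\log s)$ time and $s+4b+\cO(\sqrt b)$ machine words.
\end{lemma}
\begin{proof}
We compute $r^h\bmod Q$ once per round by repeated squaring. A round evaluates at most $2|I|$ fingerprints and sorts once, so by Lemmas~\ref{lem:kr} and~\ref{lem:sort} it takes time
\begin{equation}\label{eq:round}
\cO\big(|I|\cdot\min\{h,n/s\}+\sqrt n\log n\big).
\end{equation}
Over all rounds, the second term contributes $\cO(\sqrt n\log^2n)=\cO(n)$. The lengths $h\leq n/s$ add up to less than $2n/s$, and at most $1+\log s$ lengths lie in $(n/s,n)$. As $s\geq2$, we get
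\begin{equation}\label{eq:sum}
\sum_h\min\{h,n/s\}=\cO((n/s)\log s),
\end{equation}
so the first term contributes $\cO((bn/s)\log s)$. Line~\ref{ln:init} takes $\cO(n)$ time. So does the second phase, which is one sort and $\cO(b)$ constant-time steps.\footnote{To cover executions with a collision, we clear $F$ before the second phase, so that membership in $W$ can be tested, and we stop with arbitrary output should a parent be missing from $W$.}

Besides the fingerprint table and $\cO(\sqrt b)$ words for sorting and for single variables, we keep four arrays of length $b$: $P$, $D$, $F$, and the links of $I$. When $i$ enters $W$, the values $P[i]$ and $F[i]$ are no longer needed, and these two cells hold its links in $W$ from then on.
\end{proof}

\section{A Parameterized Algorithm}\label{sec:param}

\paragraph{Main Idea.}
Let $L=\ell+1=2^{\lfloor\log(n/b)\rfloor+1}$, so that $L\leq2n/b\leq n$. Call an index $i$ \emph{long} if $\lcp(i,j)\geq L$ for some $j\neq i$. By (F3), a long index also shares $L$ letters with one of its neighbors in the sorted order, so at most $b'$ indices are long. The rounds with $h<L$ are cheap, and the other rounds concern only the long indices.

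\paragraph{Description and Pseudocode.}
Algorithm~\ref{alg:param} finds the long indices with one extra sort. It then runs Algorithm~\ref{alg:main}, keeping only these indices in $I$ until $h$ drops below $L$.

\begin{algorithm}[H]\small
\caption{\textsc{Filtered-Sort}}\label{alg:param}
\textbf{Input:} string $T[1\dd n]$, positions $A[1\dd b]$, and $s\in[b,n]$\\
\textbf{Output:} \SSA and \SLCP
\begin{algorithmic}[1]
\State $F[i]\gets\phi(A[i],L)$ for all $i$, by Horner's rule\label{ln:fp}
\State $I\gets(1,\ldots,b)$, sorted by $F[i]$
\State in one scan, keep those $i\in I$ whose first $L$ letters equal those of a neighbor in $I$\label{ln:keep}\Comment{Letter by letter}
\State run Algorithm~\ref{alg:main} starting from this $I$, omitting its Line~\ref{ln:reset} in the rounds with $h\geq L$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:param}
Let $T\in\Sigma^n$, let $A$ hold $b$ distinct positions of $T$, and let $s\in[b,n]$. Let $b'$ be the number of $t$ with $\SLCP[t]\geq\ell$ or $\SLCP[t+1]\geq\ell$, where $\ell=2^{\lfloor\log(n/b)\rfloor+1}-1$. \textsc{Filtered-Sort} runs in $\cO(n+(b'n/s)\log s)$ time, uses $s+4b+\cO(\sqrt b)$ machine words, and with high probability outputs \SSA and \SLCP. For $s=b$, it uses $5b+o(b)$ words and $\cO(n+(b'n/b)\log b)$ time, which is $\cO(n)$ if $b'=\cO(b/\log b)$.
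\end{theorem}

\paragraph{Time Complexity.}
Lines~\ref{ln:fp}--\ref{ln:keep} take $\cO(bL)=\cO(n)$ time plus one sort. Since Line~\ref{ln:keep} compares actual letters, it keeps only long indices, whether or not there is a collision. By~\eqref{eq:round} and~\eqref{eq:sum}, the rounds with $h\geq L$ take $\cO(n+(b'n/s)\log s)$ time. The lengths of the remaining rounds add up to less than $L$, so by~\eqref{eq:round} these rounds take $\cO(n+bL)=\cO(n)$ time. Everything else takes $\cO(n)$ time, as in Lemma~\ref{lem:cost}.

\paragraph{Space Complexity.}
The filter uses only $F$, the links of $I$, and $\cO(\sqrt b)$ further words, so the count of Lemma~\ref{lem:cost} stands.

\paragraph{Correctness.}
Assume that there is no collision. Sorting by $F$ then makes the indices with the same first $L$ letters consecutive, so Line~\ref{ln:keep} keeps exactly the long indices. Now consider a round $h\geq L$ of the unmodified Algorithm~\ref{alg:main} and an index $i$ that is not long. Members of a run share $d+h\geq L$ letters, so $i$ is alone in its run. By~\eqref{eq:q}, this run has $q=\first(i,d+h)=i$, so it changes no entry. Leaving out $i$ therefore has no effect on $P$ and $D$, and the two algorithms produce the same output. \qed

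\begin{thebibliography}{99}

\bibitem{ANS}
Y.~Arbitman, M.~Naor, and G.~Segev.
Backyard cuckoo hashing: Constant worst-case operations with a succinct representation.
In \emph{FOCS}, 2010.

\bibitem{ALPV}
L.~A.~K. Ayad, G.~Loukides, S.~P. Pissis, and H.~Verbeek.
Sparse suffix and LCP array: Simple, direct, small, and fast.
\emph{Algorithmica}, 88(3):44, 2026. Earlier versions: LATIN 2024 and arXiv:2310.09023.

\bibitem{STPD}
R.~Becker, D.~Cenzato, T.~Gagie, S.-H. Kim, R.~Groot~Koerkamp, G.~Manzini, and N.~Prezza.
Compressing suffix trees by path decompositions.
arXiv:2506.14734, 2025.

\bibitem{Iceberg}
M.~A. Bender, A.~Conway, M.~Farach-Colton, W.~Kuszmaul, and G.~Tagliavini.
Iceberg hashing: Optimizing many hash-table criteria at once.
\emph{J. ACM}, 70(6), 2023.

\bibitem{Bille}
P.~Bille, J.~Fischer, I.~L. G{\o}rtz, T.~Kopelowitz, B.~Sach, and H.~W. Vildh{\o}j.
Sparse text indexing in small space.
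\emph{ACM Trans. Algorithms}, 12(3), 2016.

\bibitem{BGP}
O.~Birenzwige, S.~Golan, and E.~Porat.
Locally consistent parsing for text indexing in small space.
In \emph{SODA}, 2020.

\bibitem{CI}
M.~Crochemore and L.~Ilie.
Computing longest previous factor in linear time and applications.
\emph{Inf. Process. Lett.}, 106(2):75--80, 2008.

\bibitem{FMP}
G.~Franceschini, S.~Muthukrishnan, and M.~P\u{a}tra\c{s}cu.
Radix sorting with no extra space.
In \emph{ESA}, 2007.

\bibitem{GK}
P.~Gawrychowski and T.~Kociumaka.
Sparse suffix tree construction in optimal time and space.
In \emph{SODA}, 2017. arXiv:1608.00865.

\bibitem{IKK}
T.~I, J.~K\"arkk\"ainen, and D.~Kempa.
Faster sparse suffix sorting.
In \emph{STACS}, pages 386--396, 2014.

\bibitem{Cactus}
J.~K\"arkk\"ainen.
Suffix cactus: A cross between suffix tree and suffix array.
In \emph{CPM}, 1995.

\bibitem{KR}
R.~M. Karp and M.~O. Rabin.
Efficient randomized pattern-matching algorithms.
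\emph{IBM J. Res. Dev.}, 31(2):249--260, 1987.

\bibitem{KPT}
J.~Katajainen, T.~Pasanen, and J.~Teuhola.
Practical in-place mergesort.
\emph{Nord. J. Comput.}, 3(1):27--40, 1996.

\bibitem{KS}
D.~Kosolobov and N.~Sivukhin.
Construction of sparse suffix trees and LCE indexes in optimal time and space.
In \emph{CPM}, 2024. arXiv:2105.03782.

\end{thebibliography}

\end{document}
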